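\documentclass[a4paper]{article}

\usepackage{amsthm,amsfonts,amsmath,amssymb,indentfirst}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ub}{\mathbf{u}}
\newcommand{\vb}{\mathbf{v}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Semitrivial and fully nontrivial ground states of cooperative cubic Schr\"odinger systems:\\ short proofs with explicit constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Correia, Oliveira and Tavares found conditions on the parameters of a cooperative cubic Schr\"odinger system with $d\ge3$ equations in $\R^N$, $N\le 3$, under which its ground states do, or do not, have a null component. We give short proofs of their six existence and nonexistence theorems. The main one, concerning existence for distinct frequencies $\lambda_1\le\dots\le\lambda_d$ and a large coupling $b$, follows from a second variation, the Pohozaev identity and the Cauchy--Schwarz inequality. We obtain it under the weaker hypothesis
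\[
\sum_{i=2}^d(\lambda_d-\lambda_i)<\frac{4}{4-N}\,\lambda_1,
\]
with an explicit threshold for $b$. No larger constant than $4/(4-N)$ works for all $d$. The complementary nonexistence theorem follows from the Sobolev inequality, without $L^\infty$ estimates.
\end{abstract}

\noindent{\small\textbf{Keywords:} cooperative Schr\"odinger systems, ground states, semitrivial solutions, second variation, Pohozaev identity}

\noindent{\small\textbf{Mathematics Subject Classification:} 35J47, 35J50, 35Q55}

\section{Introduction}

This paper concerns the system
\begin{equation}\label{system}
\begin{cases}
\displaystyle -\Delta u_i+\lambda_i u_i=\mu_i u_i^3+u_i\sum_{j\ne i}b_{ij}u_j^2,\\
u_i\in H^1(\R^N;\R),\quad i=1,\dots,d,
\end{cases}
\end{equation}
where $1\le N\le3$, $d\ge3$, $\lambda_i,\mu_i>0$, and $b_{ij}=b_{ji}>0$ for $i\ne j$. We label the equations so that $\lambda_1\le\dots\le\lambda_d$, and we put
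\[
b_{ii}:=\mu_i,\qquad \mu:=\max_i\mu_i,\qquad p:=\frac{4}{4-N}\in(1,4].
\]
The notation $b_{ij}\equiv b$ refers only to the pairs $i\neq j$.

Write $|\cdot|_q$ for the $L^q$ norm and $\|w\|_\lambda^2:=|\nabla w|_2^2+\lambda|w|_2^2$. The action associated with \eqref{system} is $I=\frac12Q-\frac14F$, where
\[
Q(\vb):=\sum_{i=1}^d\|v_i\|_{\lambda_i}^2,\qquad
F(\vb):=\sum_{i,j=1}^d b_{ij}|v_iv_j|_2^2 .
\]
Let $c$ be the infimum of $I$ over the nonzero solutions, and let $G$ be the set of \emph{ground states}, the nonzero solutions with action $c$. A solution is \emph{semitrivial} if one of its components vanishes identically, and \emph{fully nontrivial} otherwise. We denote by $G^*$ the set of fully nontrivial ground states.

As in \cite{COT}, the starting point is a classical fact, valid for all values of the parameters: \emph{$I$ attains its infimum on the Nehari manifold $\{\vb\ne\mathbf 0: Q(\vb)=F(\vb)\}$, and the minimizers solve \eqref{system}} (see \cite{Correia1,OT}). Thus $G\neq\emptyset$ and that infimum equals $c$. Every $\vb\ne\mathbf 0$ has a multiple on the manifold, whose action is $Q(\vb)^2/(4F(\vb))$. Therefore
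\begin{equation}\label{min}
\begin{gathered}
4c\,F(\vb)\le Q(\vb)^2\quad\text{for all }\vb\in (H^1(\R^N))^d,\\
Q(\ub)=F(\ub)=4c>0\quad\text{for all }\ub\in G.
\end{gathered}
\end{equation}
This fact and the embedding $H^1(\R^N)\hookrightarrow L^4(\R^N)$ are the only results that our proofs quote. Given $\ub\in G$, we always write $a_i:=|u_i|_4^2$. Testing the $i$-th equation with $u_i$, and using the Cauchy--Schwarz inequality, we have
\begin{equation}\label{test}
\|u_i\|_{\lambda_i}^2=\sum_{j=1}^d b_{ij}|u_iu_j|_2^2,
\qquad |u_iu_j|_2^2\le a_ia_j .
\end{equation}

\medskip

The problem is to decide when $G=G^*$ and when $G^*=\emptyset$. For two equations it was studied in \cite{AC,dFL,MMP,Sirakov}, among others, and Mandel \cite{Mandel} characterized the coupling at which the transition occurs. For $d\ge3$ and equal or nearby frequencies, results were obtained in \cite{Correia2,LLC,LW}. General frequencies were treated by Correia, Oliveira and Tavares \cite{COT}. Their main finding is that, for large $b_{ij}\equiv b$, the ratio $\lambda_2/\lambda_1$ may be arbitrary: all components are present if $\lambda_3,\dots,\lambda_d$ are close enough to $\lambda_2$, and a component is absent if its frequency is too far above $\lambda_2$. Later work includes \cite{HePeng,WeiZhen} on equal frequencies and \cite{WeiWu} on mixed couplings. We know of no proofs of these two statements other than the original ones.

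\medskip

We now state the results, in the order of \cite{COT}, whose theorem numbers we take from the arXiv version. The first group concerns the frequencies.

\begin{theorem}[Nonexistence Result I]\label{N1}
Let $b_{ij}\equiv b\ge\mu$ and $2\le m<k\le d$. If
\[
\lambda_k\ge\Big(\frac{m}{m-1}\Big)^{p}\,\frac{\lambda_m^2}{\lambda_1},
\]
then $u_k\equiv\dots\equiv u_d\equiv0$ for every $\ub\in G$. In particular, $G^*=\emptyset$.
\end{theorem}

For $m=2$ the hypothesis reads $\lambda_k\ge\Lambda\lambda_2$ with $\Lambda=2^p\lambda_2/\lambda_1$. This gives \cite[Theorem 1.2]{COT}, with an explicit constant that does not depend on $d$.

\begin{theorem}[Existence Result I]\label{E1}
Let $b_{ij}\equiv b$ and assume that
\begin{equation}\label{gap}
D:=\sum_{i=2}^d(\lambda_d-\lambda_i)<p\lambda_1 .
\end{equation}
Then $G=G^*$ whenever
\[
b>B:=\mu\,\frac{\lambda_d+(p-1)\lambda_1}{p\lambda_1-D}.
\]
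\end{theorem}

This contains the main existence theorem of \cite{COT} (Theorem 1.3 there) and its companion (Theorem 1.4 there). They are, respectively, cases (i) and (ii) of the next statement.

\begin{corollary}[Existence Result II]\label{E2}
Let $b_{ij}\equiv b$. Put $\omega:=\lambda_2/\lambda_1$, $\rho(d):=(d-2)/(d-1)$ and
\[
K:=\sqrt{2\omega^2\,\frac{(\rho(d-1)+\omega)^2+\omega^2}{(\rho(d-1)+2\omega)^2}},
\qquad
\alpha:=\Big(1-\frac{\rho(d)-\rho(d-1)}{K+\rho(d)}\Big)^{-\frac{2}{4-N}}.
\]
Each of the conditions
\[
\text{\rm(i)}\ \ \lambda_d<\alpha\lambda_2,
\qquad\qquad
\text{\rm(ii)}\ \ \lambda_d<\Big(1+\frac1{d-2}\Big)\lambda_1
\]
implies \eqref{gap}, and hence that $G=G^*$ for $b>B$.
\end{corollary}

The constant $p$ in \eqref{gap} is the largest one that works for all $d$. Indeed, take $\lambda_1=\dots=\lambda_{d-1}=1$ and $\lambda_d=(1+\frac1{d-2})^p$. Theorem \ref{N1} with $m=d-1$ gives $G^*=\emptyset$ for every $b\ge\mu$, while $D=(d-2)(\lambda_d-1)\to p$ as $d\to\infty$.

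\medskip

The second group concerns the couplings. These statements give Theorems 1.5, 1.6 and 1.7 of \cite{COT}, in that order. For $P\subset\{1,\dots,d\}$ with $\#P\ge2$, let
\[
b_P:=\min\{b_{ij}: i,j\in P,\ i\ne j\}.
\]

\begin{theorem}[Nonexistence Result II]\label{N2}
Let $P\subsetneq\{1,\dots,d\}$ with $\#P\ge2$. If
\[
b_P\ge2\Big(\frac{\lambda_d}{\lambda_1}\Big)^{2/p}\max\{b_{kj}: k\notin P,\ 1\le j\le d\},
\]
then $u_k\equiv0$ for all $\ub\in G$ and all $k\notin P$.
\end{theorem}

\begin{theorem}[Existence Result III]\label{E3}
Let $\lambda_1=\dots=\lambda_d$. If $\eta:=\min_{i\ne j}(b_{ij}-\mu_i)$ is positive and $|b_{ij}-b_{ik}|<\eta/(d-2)$ for all distinct $i,j,k$, then $G=G^*$.
\end{theorem}

\begin{theorem}[Nonexistence Result III]\label{N3}
If $b_{ij}<\sqrt{\mu_i\mu_j}$ for some $i\ne j$, then every $\ub\in G$ has $u_i\equiv0$ or $u_j\equiv0$. In particular, $G^*=\emptyset$ if $b_{ij}\equiv b<2^{1-d/2}\sqrt{\mu\min_i\mu_i}$.
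\end{theorem}

Let us compare the proofs with the earlier ones, and indicate what is borrowed.
\begin{itemize}
\item In \cite{COT}, case (i) of Corollary \ref{E2} is proved by comparing action levels. This requires their continuity and monotonicity in the parameters, a classification of ground states with repeated frequencies \cite[Theorem 2.1]{COT}, and $L^4$ estimates for a reduced system. Case (ii) is proved separately, by induction on $d$. We use none of these tools. In particular, the classification is not needed, and we do not reprove it.

Instead, we perturb a supposedly semitrivial ground state in its null component. This device is well known \cite{AC,dFL,OT}, and the idea of using another component as the perturbation appears in the proofs of \cite[Theorems 1.4 and 1.6]{COT}. The Pohozaev identity has also been used to make thresholds explicit for two equations, as in \cite{MMP}. The step added here is to perturb by \emph{every} component, and to sum the resulting inequalities with weights for which that identity applies. One then needs no information on the relative sizes of the components.

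\item In \cite{COT}, Nonexistence Result I rests on uniform $L^\infty$ bounds, obtained by a Brezis--Kato iteration. We observe that the Sobolev argument used there for Nonexistence Result II proves both results, once the dependence of the Sobolev constant on the frequency is recorded.

\item Our proof of Theorem \ref{E3} is that of \cite{COT} with the induction removed. Theorem \ref{N3} is an instance of the familiar fact that minimizers on the Nehari manifold have Morse index one; see \cite{WeiWu} for a study of the index in this system.
\end{itemize}

Section \ref{sec:ex} contains the existence proofs and Section \ref{sec:non} the nonexistence proofs. The two are independent of each other. Section \ref{sec:open} records what our estimates leave undecided.

\section{Existence of fully nontrivial ground states}\label{sec:ex}

We first apply \eqref{min} to two families of competitors. The first yields the Pohozaev identity, and the second is the second variation in a null component.

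\begin{lemma}\label{var}
Every $\ub\in G$ satisfies
\begin{equation}\label{poh}
p\sum_{i=1}^d\lambda_i|u_i|_2^2=F(\ub).
\end{equation}
If moreover $u_k\equiv0$, then
\begin{equation}\label{second}
\sum_{j=1}^d(b_{kj}-b_{ij})|u_iu_j|_2^2\le(\lambda_k-\lambda_i)|u_i|_2^2
\qquad\text{for every }i.
\end{equation}
\end{lemma}

\begin{proof}
Let $M:=\sum_i\lambda_i|u_i|_2^2$. For $\vb=\ub(\cdot/t)$ with $t>0$, inequality \eqref{min} becomes
\[
4c\,t^{N/2}\le (4c-M)\,t^{N-2}+M\,t^N .
\]
Equality holds at $t=1$, so the derivatives of the two sides agree there. This gives $M=(4-N)c$, which is \eqref{poh}.

If $u_k\equiv0$, let $\vb$ be obtained from $\ub$ by replacing $u_k$ with $tu_i$. Now \eqref{min} becomes
\[
4c\Big(4c+2t^2\sum_{j}b_{kj}|u_iu_j|_2^2+t^4\mu_k a_i^2\Big)
\le\big(4c+t^2\|u_i\|_{\lambda_k}^2\big)^2 .
\]
The terms of order $t^2$ give $\sum_jb_{kj}|u_iu_j|_2^2\le\|u_i\|_{\lambda_k}^2$. Subtracting the identity in \eqref{test}, we obtain \eqref{second}.
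\end{proof}

\begin{proof}[Proof of Theorem \ref{E1}]
Put $\delta_i:=\lambda_d-\lambda_i$ and $L:=\lambda_d+(p-1)\lambda_1$. Since $p>1$,
\begin{equation}\label{L}
\delta_i+p\lambda_i\ge L=\delta_1+p\lambda_1\qquad\text{for every }i.
\end{equation}
Also, $L\ge p\lambda_1$ gives $b>B\ge\mu$.

Suppose that some $\ub\in G$ has $u_k\equiv0$, and let $J:=\{i: u_i\not\equiv0\}\neq\emptyset$. For $i\in J$, only the term $j=i$ survives on the left of \eqref{second}, and it equals $(b-\mu_i)a_i^2$. Hence
\[
0<(b-\mu)\,a_i^2\le\delta_i\,|u_i|_2^2\qquad\text{for }i\in J,
\]
and in particular $\delta_i>0$ on $J$. Multiply by $p\lambda_i/\delta_i$ and sum over $J$. By \eqref{poh} and the bound $|u_iu_j|_2^2\le a_ia_j$,
\[
(b-\mu)\sum_{i\in J}\frac{p\lambda_i}{\delta_i}\,a_i^2
\le F(\ub)
\le b\Big(\sum_{i\in J}a_i\Big)^2-(b-\mu)\sum_{i\in J}a_i^2 .
\]
Move the last term to the left. Then \eqref{L} and the Cauchy--Schwarz inequality give
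\[
(b-\mu)L\sum_{i\in J}\frac{a_i^2}{\delta_i}
\le b\Big(\sum_{i\in J}a_i\Big)^2
\le b\Big(\sum_{i\in J}\delta_i\Big)\sum_{i\in J}\frac{a_i^2}{\delta_i}.
\]
Thus $(b-\mu)L\le b(\delta_1+D)$, that is, $b(p\lambda_1-D)\le\mu L$. This contradicts $b>B$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{E2}]
We have $D\le(d-2)(\lambda_d-\lambda_2)$. In case (ii), this gives $D<\lambda_1<p\lambda_1$.

In case (i), note that $K\ge\omega$, because $2(x^2+y^2)\ge(x+y)^2$. Since $\rho(d)-\rho(d-1)=\frac1{(d-1)(d-2)}$, we can write
\[
\alpha=(1+s)^{p/2},\qquad
0<s:=\frac{\rho(d)-\rho(d-1)}{K+\rho(d-1)}\le\frac1{(d-2)\omega}\le1 .
\]
As $p/2\le2$, the mean value theorem yields $\alpha-1\le\frac p2(1+s)s\le ps$. Therefore
\[
D<(d-2)(\alpha-1)\lambda_2\le\frac{p\lambda_2}{\omega}=p\lambda_1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{E3}]
Suppose that $\ub\in G$ has $u_k\equiv0$, and choose $i$ with $a_i$ maximal. Then $a_i>0$ and $i\ne k$. On the left of \eqref{second}, the term $j=k$ vanishes and the term $j=i$ is at least $\eta a_i^2$. Each of the other $d-2$ terms is greater than $-\eta a_i^2/(d-2)$, since $|u_iu_j|_2^2\le a_i^2$. So the left-hand side is positive, whereas the right-hand side is zero.
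\end{proof}

\section{Nonexistence of fully nontrivial ground states}\label{sec:non}

Theorems \ref{N1} and \ref{N2} both follow from one estimate. A nonzero component bounds $c$ from below, and a competitor with equal components bounds it from above.

\begin{lemma}\label{sob}
Let $P\subset\{1,\dots,d\}$ have $m\ge2$ elements, and set $\lambda_P:=\max_{i\in P}\lambda_i$. If $\ub\in G$ and $u_k\not\equiv0$, then
\[
b_P<\frac m{m-1}\Big(\frac{\lambda_P^2}{\lambda_1\lambda_k}\Big)^{1/p}\beta_k,
\qquad\text{where }\beta_k:=\max_{1\le j\le d}b_{kj}.
\]
\end{lemma}

\begin{proof}
Let $S(\lambda):=\inf\{\|w\|_\lambda^2: w\in H^1(\R^N),\ |w|_4=1\}$. The change of variables $x\mapsto\sqrt\lambda\,x$ shows that $S(\lambda)=\lambda^{1-N/4}S(1)=\lambda^{1/p}S(1)$, and $S(1)>0$ by the Sobolev embedding.

We have $S(\lambda_1)\sum_ja_j\le Q(\ub)=4c$. Hence, by \eqref{test},
\[
S(\lambda_k)\,a_k\le\|u_k\|_{\lambda_k}^2\le\beta_k\,a_k\sum_{j}a_j
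\le\beta_k\,a_k\,\frac{4c}{S(\lambda_1)} .
\]
Next, given $w$ with $|w|_4=1$, let $v_i=w$ for $i\in P$ and $v_i=0$ otherwise. Then $Q(\vb)\le m\|w\|_{\lambda_P}^2$ and $F(\vb)=\sum_{i,j\in P}b_{ij}>m(m-1)b_P$. Apply \eqref{min} and take the infimum over $w$. Together with the previous display, in which $a_k>0$, this gives
\[
\frac{S(\lambda_1)S(\lambda_k)}{\beta_k}\le4c
\le\frac{m^2S(\lambda_P)^2}{\sum_{i,j\in P}b_{ij}}
<\frac m{m-1}\,\frac{S(\lambda_P)^2}{b_P}.
\]
The claim follows on cancelling $S(1)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{N1}]
Let $\ub\in G$ and $u_l\not\equiv0$. For $P=\{1,\dots,m\}$ we have $b_P=\beta_l=b$, so Lemma \ref{sob} gives $\lambda_l<(\frac m{m-1})^p\lambda_m^2/\lambda_1\le\lambda_k$. Hence $l<k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{N2}]
If $\ub\in G$ and $u_k\not\equiv0$, then $b_P<2(\lambda_d/\lambda_1)^{2/p}\beta_k$ by Lemma \ref{sob}. The hypothesis rules this out for $k\notin P$.
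\end{proof}

\begin{proof}[Proof of Theorem \ref{N3}]
Suppose that $\ub\in G$ has $u_i,u_j\not\equiv0$, and put $y:=\|u_i\|_{\lambda_i}^{-2}$ and $z:=\|u_j\|_{\lambda_j}^{-2}$. For small $t>0$, let $\vb$ be obtained from $\ub$ by multiplying $u_i$ by $\sqrt{1+ty}$ and $u_j$ by $\sqrt{1-tz}$. Then $Q(\vb)=4c$, so $F(\vb)\le4c$ by \eqref{min}.

On the other hand, $F(\vb)$ is a quadratic polynomial in $t$. By \eqref{test}, its linear coefficient is $2y\|u_i\|_{\lambda_i}^2-2z\|u_j\|_{\lambda_j}^2=0$. Therefore
\begin{align*}
\frac{F(\vb)-4c}{t^2}&=\mu_iy^2a_i^2+\mu_jz^2a_j^2-2b_{ij}\,yz\,|u_iu_j|_2^2\\
&\ge2\big(\sqrt{\mu_i\mu_j}-b_{ij}\big)\,yz\,a_ia_j>0,
\end{align*}
a contradiction. For the last assertion, choose $i\neq j$ with $\mu_i$ minimal and $\mu_j$ maximal, and note that $2^{1-d/2}\le1$.
\end{proof}

\section{Open Problems}\label{sec:open}

The exact thresholds, asked for in \cite{COT}, are not determined here. For large $b_{ij}\equiv b$, our results give $G=G^*$ when $\lambda_d/\lambda_2<1+\frac{p}{(d-2)\omega}$, and $G^*=\emptyset$ when $\lambda_d/\lambda_2\ge2^p\omega$, where $\omega=\lambda_2/\lambda_1$. The gap between these bounds widens as $\omega\to\infty$, and it would be interesting to locate the transition in that regime. We also do not know the best constant in \eqref{gap} for a fixed $d$, only that it tends to $p$ as $d\to\infty$.

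\begin{thebibliography}{99}
\small

\bibitem{AC} A. Ambrosetti and E. Colorado, Standing waves of some coupled nonlinear Schr\"odinger equations, \emph{J. London Math. Soc.} 75 (2007), 67--82.

\bibitem{Correia1} S. Correia, Characterization of ground-states for a system of $M$ coupled semilinear Schr\"odinger equations and applications, \emph{J. Differential Equations} 260 (2016); arXiv:1410.7993.

\bibitem{Correia2} S. Correia, Ground-states for systems of $M$ coupled semilinear Schr\"odinger equations with attraction-repulsion effects: characterization and perturbation results, \emph{Nonlinear Anal.} 140 (2016); arXiv:1506.07758.

\bibitem{COT} S. Correia, F. Oliveira and H. Tavares, Semitrivial vs.\ fully nontrivial ground states in cooperative cubic Schr\"odinger systems with $d\ge3$ equations, \emph{J. Funct. Anal.} 271 (2016); arXiv:1508.01783.

\bibitem{dFL} D. G. de Figueiredo and O. Lopes, Solitary waves for some nonlinear Schr\"odinger systems, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 25 (2008), 149--161.

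\bibitem{HePeng} Q. He and S. Peng, Existence, characterization and number of ground states for coupled equations, \emph{Electron. J. Differential Equations} 2019, No.~127, 1--18.

\bibitem{LLC} H. Liu, Z. Liu and J. Chang, Existence and uniqueness of positive solutions of nonlinear Schr\"odinger systems, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 145 (2015), 365--390.

\bibitem{LW} Z. Liu and Z.-Q. Wang, Ground states and bound states of a nonlinear Schr\"odinger system, \emph{Adv. Nonlinear Stud.} 10 (2010), 175--193.

\bibitem{MMP} L. A. Maia, E. Montefusco and B. Pellacci, Positive solutions for a weakly coupled nonlinear Schr\"odinger system, \emph{J. Differential Equations} 229 (2006), 743--767.

\bibitem{Mandel} R. Mandel, Minimal energy solutions for cooperative nonlinear Schr\"odinger systems, \emph{NoDEA Nonlinear Differential Equations Appl.} 22 (2015), 239--262.

\bibitem{OT} F. Oliveira and H. Tavares, Ground states for a nonlinear Schr\"odinger system with sublinear coupling terms, \emph{Adv. Nonlinear Stud.} 16 (2016), 381--387.

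\bibitem{Sirakov} B. Sirakov, Least energy solitary waves for a system of nonlinear Schr\"odinger equations in $\R^n$, \emph{Comm. Math. Phys.} 271 (2007), 199--221.

\bibitem{WeiWu} J. Wei and Y. Wu, Ground states of nonlinear Schr\"odinger systems with mixed couplings, \emph{J. Math. Pures Appl.} 141 (2020); arXiv:1903.05340.

\bibitem{WeiZhen} J. Wei and M. Zhen, Classification of positive ground state solutions with different Morse indices for nonlinear $N$-coupled Schr\"odinger system, \emph{Anal. Theory Appl.} 37 (2021), 230--266.

\end{thebibliography}

\end{document}
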